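\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Asso}{\mathsf{Asso}^{(m)}}
\newcommand{\defn}[1]{\emph{#1}}

\title{When are Fuss Associahedra In-Your-Face?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Williams proved that geodesics of $W$-associahedra do not leave faces, and expected the same of their Fuss analogues. We show that this expectation fails for every Fuss parameter $m\geq 2$, by an amount linear in the rank. We also extend his theorem uniformly to all $W$ and all $m$: leaving a face is never optimal if it is done using only the first color, or only the last. For every other set of colors there are shortcuts.
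\end{abstract}

\maketitle

\section{Introduction}

The dissections of a convex polygon into $(m+2)$-gons form a graph, in which a flip exchanges one diagonal for another. For $m=1$, D.~Sleator, R.~Tarjan, and W.~Thurston showed that a shortest sequence of flips retains every diagonal common to its two ends~\cite{STT}. C.~Ceballos and V.~Pilaud extended this \emph{non-leaving-face} or \emph{in-your-face} property to the classical types~\cite{CP}, and N.~Williams proved it for the associahedra of all finite Coxeter groups $W$~\cite{W}. It has since been established for unpunctured surfaces (see T.~Br\"ustle and J.~Zhang~\cite{BZ}), and for exchange graphs of cluster algebras by C.~Fu, S.~Geng, and P.~Liu~\cite{FGL}, using the Bongartz completions of~\cite{CGY}. It fails for several other flip graphs~\cite{CP,PW}.

These positive results all concern $m=1$. In the final remarks of~\cite{W}, N.~Williams expected his theorem to persist for the Fuss analogues of associahedra, the generalized cluster complexes of S.~Fomin and N.~Reading~\cite{FR}. To our knowledge this question has remained open. We settle it for the flip graphs of these complexes.

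A path that leaves a codimension-one face of a Fuss associahedron must use roots incompatible with that face, and such roots come in $m$ colors. We prove two complementary results.
\begin{itemize}
\item For all $W$ and $m$, if these roots all have color $1$, or all have color $m$, then the path is not a geodesic. Theorem~\ref{thm:main} is slightly stronger than this, and its case $m=1$ is the main theorem of~\cite{W}.
\item For every $m\geq2$ and every other nonempty set of allowed colors, there are such paths in type $A$ that are shorter than all paths inside the face (Theorem~\ref{thm:counter}). Thus the Fuss associahedra of types $A$, $B$, and $D$ are not in-your-face in large rank (Corollary~\ref{cor:fail}).
\end{itemize}

Section~\ref{sec:property} adapts the normalization maps of~\cite{STT,CP}. Section~\ref{sec:fuss} proves the first result. As in~\cite{W}, we rotate a face into parabolic position and then project, but we project individual roots instead of sortable elements. Section~\ref{sec:models} proves the second result in the polygon model. The device there of using large fans to force the order of flips is borrowed from the blow-up arguments of H.~Bjerkevik, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber~\cite{BKUV} and of J.~Dorfer~\cite{D}.

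\section{The In-Your-Face Property}\label{sec:property}

Call the maximal simplices of a pure simplicial complex \defn{clusters}. Two clusters are adjacent in the \defn{flip graph} if they differ in exactly one element. The \defn{face} of a simplex is the set of clusters containing it. The complex is \defn{in-your-face} if every geodesic of the flip graph with both ends in a face stays in that face. For the complex dual to a simple polytope, this is the notion of~\cite{CP,W}. It suffices to consider the faces of single vertices.

We will need normalization maps that are only partially defined.

\begin{lemma}[{cf.~\cite[Lemma 3]{STT}}]\label{lem:norm}
Let $\mathcal F$ be a face and $\mathcal T\supseteq\mathcal F$ a set of clusters. Suppose that $\phi:\mathcal T\to\mathcal F$
\begin{enumerate}
\item is the identity on $\mathcal F$;
\item sends adjacent clusters to adjacent or equal clusters; and
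\item satisfies $\phi(F')=F$ whenever $F\in\mathcal F$ is adjacent to $F'\in\mathcal T\setminus\mathcal F$.
\end{enumerate}
If a path in $\mathcal T$ has both ends in $\mathcal F$ and leaves $\mathcal F$, then its ends are joined by a path in $\mathcal F$ that is at least two steps shorter.
\end{lemma}

\begin{proof}
Apply $\phi$ to the path. A step out of $\mathcal F$ and a step back into $\mathcal F$ are both contracted.
\end{proof}

\section{The Fuss Associahedron}\label{sec:fuss}

We first describe compatibility of colored roots by a bilinear form. The description is modeled on quiver representations~\cite{MRZ,T,Z}, but it also covers the noncrystallographic types.

\subsection{Colored Roots and the Euler Form}

Let $(W,S)$ be a finite Coxeter system of rank $n$, acting on $V$ with roots $\Phi$, positive roots $\Phi^+$, and simple roots $\alpha_s$. We normalize so that $(\alpha,\alpha)=2$ for all roots. Write $[x:\alpha_s]$ for the coefficient of $\alpha_s$ in $x\in V$, and $V^+$ for the cone spanned by $\Phi^+$. For $J\subseteq S$, let $V_J$ be the span of $\{\alpha_s:s\in J\}$, and let $\Phi_J=\Phi\cap V_J$.

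Fix a Coxeter element $c=s_1\cdots s_n$; we call $s_1$ \defn{initial} and $s_n$ \defn{final}. The \defn{Euler form} $E=E_c$ is the bilinear form with
\[
E(\alpha_{s_i},\alpha_{s_j})=\begin{cases}0&\text{if }i<j,\\ 1&\text{if }i=j,\\ (\alpha_{s_i},\alpha_{s_j})&\text{if }i>j.\end{cases}
\]
Then $E(x,y)+E(y,x)=(x,y)$, and $E$ restricts to an Euler form on each $V_J$. We have
\begin{equation}\label{eq:coord}
E(\alpha_s,x)=[x:\alpha_s]\ \text{ for $s$ initial},\qquad E(x,\alpha_s)=[x:\alpha_s]\ \text{ for $s$ final}.
\end{equation}
If $s$ is initial in $c$, then it is final in $scs$, and by~\cite[Lemma 3.3]{RS}
\begin{equation}\label{eq:inv}
E_c(x,y)=E_{scs}(sx,sy).
\end{equation}
To \defn{rotate} is to replace $c$ by $scs$ and $x$ by $sx$. Repeated rotation eventually moves any nonzero $x\in V^+$ out of $V^+$: since $c$ fixes no nonzero vector, the $c$-orbit of $x$ sums to zero. In particular, repeated rotation eventually turns any positive root into the simple root of the initial letter.

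\begin{definition}\label{def:asso}
The \defn{Fuss associahedron} $\Asso(W,c)$ has as vertices the negative simple roots and the \defn{colored roots} $\alpha^k$, for $\alpha\in\Phi^+$ and $1\leq k\leq m$. Its simplices are the sets of pairwise compatible vertices. Negative simple roots are compatible with each other, and
\begin{itemize}
\item $-\alpha_s$ and $\beta^l$ are compatible iff $[\beta:\alpha_s]=0$;
\item $\alpha^k$ and $\beta^k$ are compatible iff $E(\alpha,\beta)\geq0$ and $E(\beta,\alpha)\geq0$;
\item for $k<l$, $\alpha^k$ and $\beta^l$ are compatible iff $E(\beta,\alpha)=0$.
\end{itemize}
\end{definition}

The link of $\{-\alpha_s:s\notin J\}$ is the Fuss associahedron of the parabolic subgroup $W_J$. Since $E_{c^{-1}}(x,y)=E_c(y,x)$, the \defn{color reversal} $k\mapsto m+1-k$ is an isomorphism from $\Asso(W,c)$ to $\Asso(W,c^{-1})$.

\subsection{Orienting the Fuss Associahedron}

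The following is the Cambrian rotation of~\cite{STW}. For $s$ initial in $c$, let $\rho_s$ fix $-\alpha_t$ for $t\neq s$, send $\beta^l$ to $(s\beta)^l$ for $\beta\neq\alpha_s$, and send
\[
-\alpha_s\mapsto\alpha_s^m\mapsto\alpha_s^{m-1}\mapsto\cdots\mapsto\alpha_s^1\mapsto-\alpha_s .
\]

\begin{lemma}\label{lem:rot}
The map $\rho_s$ is an isomorphism $\Asso(W,c)\to\Asso(W,scs)$.
\end{lemma}

\begin{proof}
Regard $-\alpha_s$ as $\alpha_s^{m+1}$ in the source and as $\alpha_s^0$ in the target. In view of~\eqref{eq:inv}, only the pairs $\alpha_s^k,\beta^l$ with $\beta\neq\alpha_s$ need to be checked. By~\eqref{eq:coord} and~\eqref{eq:inv},
\[
E_c(\alpha_s,\beta)=-E_{scs}(\alpha_s,s\beta)=[\beta:\alpha_s]\geq0,\quad
E_{scs}(s\beta,\alpha_s)=-E_c(\beta,\alpha_s)=[s\beta:\alpha_s]\geq0 .
\]
So for both the pair and its image $\alpha_s^{k-1},(s\beta)^l$, compatibility means $[s\beta:\alpha_s]=0$ if $k\leq l$, and $[\beta:\alpha_s]=0$ if $k>l$.
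\end{proof}

Any two Coxeter elements are related by rotations, so the isomorphism type does not depend on $c$. Every vertex is carried to a negative simple root by a power of $\rho=\rho_{s_n}\cdots\rho_{s_1}$. For bipartite $c$, the formulas show that $\rho$ is the $m$th power of the map $R_m$ of~\cite[Definition 3.3]{FR}. The compatibility relation of~\cite{FR} is $R_m$-invariant and obeys our rule for negative simple roots~\cite[Theorem 3.4]{FR}, so it coincides with ours. Thus $\Asso(W,c)$ is the generalized cluster complex, and all its clusters have $n$ elements~\cite[Theorem 3.9]{FR}. For $m=1$, its flip graph is the $1$-skeleton of the $W$-associahedron.

\subsection{Cluster Expansions and Parabolic Subgroups}

A set $\Sigma\subseteq\Phi^+$ is \defn{compatible} if $E(\alpha,\beta)\geq0$ for all $\alpha,\beta\in\Sigma$. An \defn{expansion} of a vector expresses it as a positive combination of a compatible set. For $\beta\in\Phi$, put $\beta^\perp=\{x\in V:E(\beta,x)=0\}$.

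The next three lemmas are versions of familiar facts on cluster expansions and perpendicular categories~\cite{FZ,MRZ,IT}. We include proofs valid for all $W$ and $c$.

\begin{lemma}\label{lem:exp}
Every $x\in V^+$ has a unique expansion. The roots underlying the vertices of a simplex of $\Asso(W,c)$ are linearly independent.
\end{lemma}

\begin{proof}
Let $s$ be initial. A positive root $\gamma\neq\alpha_s$ has $[s\gamma:\alpha_s]\geq0$, with equality iff $\gamma$ is compatible with $\alpha_s$. So in any expansion of $x$, the coefficient of $\alpha_s$ is $a=\max(0,-[sx:\alpha_s])$. Applying $s$ to the other terms gives an $scs$-expansion of $x'=sx+a\alpha_s\in V^+$.

Conversely, no $scs$-expansion of $x'$ uses $\alpha_s$. If $a>0$, this is because $[x':\alpha_s]=0$. If $a=0$, the other roots $\delta$ of such an expansion would have $[s\delta:\alpha_s]=0$, giving $[x:\alpha_s]<0$. Applying $s$ and adding $a\alpha_s$ therefore inverts the construction. If $[x':\alpha_s]=0$, we conclude by induction on the rank. Otherwise $x'=sx\in V^+$ and we rotate again, which cannot continue forever.

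By uniqueness, compatible sets are linearly independent. In a linear relation on a simplex, a vertex $-\alpha_t$ has coefficient zero, since no other vertex involves $\alpha_t$. Write the relation as $\sum_k x_k=0$, where $x_k$ collects the terms of color $k$. If $l$ were the largest index with $x_l\neq0$, then $0=E(x_l,\sum_kx_k)=E(x_l,x_l)>0$. So every $x_k$ vanishes, and the relation is trivial.
\end{proof}

\begin{lemma}\label{lem:perp}
Let $\beta\in\Phi$, and give the root system $\Psi=\Phi\cap\beta^\perp$ the positive roots $\Psi^+=\Psi\cap\Phi^+$. Then $E$ restricts to the Euler form of a Coxeter element for $\Psi$. Consequently, the expansion of a nonnegative combination of $\Psi^+$ uses only roots of $\Psi^+$.
\end{lemma}

\begin{proof}
We may take $\beta$ positive, and induct on the number of rotations needed to make it the initial simple root. Let $s$ be initial. If $\beta=\alpha_s$, then $\Psi=\Phi_{S\setminus\{s\}}$. Otherwise, by induction, the simple roots of $s\Psi$ have an order $\delta_1,\delta_2,\ldots$ in which $E_{scs}(\delta_i,\delta_j)=0$ for $i<j$.

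If $\alpha_s\notin s\Psi$, then the $s\delta_i$ are the simple roots of $\Psi$, and~\eqref{eq:inv} applies. If $\alpha_s\in s\Psi$, then $s\Psi=\Psi$ and $\alpha_s$ is one of the $\delta_i$. Every other $\delta_i$ satisfies $0\leq[\delta_i:\alpha_s]=E_{scs}(\delta_i,\alpha_s)\leq0$, so we may move $\alpha_s$ to the end of the order. Applying~\eqref{eq:inv} in both $\Phi$ and $\Psi$ shows that $E_c$ restricts to the Euler form of the order in which $\alpha_s$ is moved to the front.

The last claim follows from the existence of expansions in $\Psi$ and their uniqueness in $\Phi$.
\end{proof}

\begin{lemma}\label{lem:wall}
A compatible set $\Sigma$ with $|\Sigma|<n$ lies in $\beta^\perp$ for some $\beta\in\Phi$.
\end{lemma}

\begin{proof}
We may assume $\Sigma\neq\emptyset$ and, after rotating, that $\alpha_s\in\Sigma$ with $s$ initial. Put $J=S\setminus\{s\}$. Then $s(\Sigma\setminus\{\alpha_s\})$ is an $scs$-compatible subset of $\Phi_J$. By induction on the rank, $E_{scs}(\beta',\cdot)$ vanishes on it for some $\beta'\in\Phi_J$. This form also vanishes on $\alpha_s$, by~\eqref{eq:coord}. Take $\beta=s\beta'$.
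\end{proof}

We can now project. The first part below plays the role that~\cite[Proposition 6.13]{RS} plays in~\cite{W}. The second handles the additional colors.

\begin{proposition}\label{prop:proj}
Let $s$ be final in $c$, let $J=S\setminus\{s\}$, and write $\bar x=x-[x:\alpha_s]\alpha_s$.
\begin{enumerate}
\item If $\Sigma$ is compatible, then the roots in the expansions of all the $\bar\alpha$, $\alpha\in\Sigma$, together form a compatible set.
\item If $\beta\in\Phi_J$ and $\alpha\in\Phi^+\cap\beta^\perp$, then the roots in the expansion of $\bar\alpha$ lie in $\beta^\perp$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:coord}, $\alpha_s\in\beta^\perp$ for every $\beta\in\Phi_J$.

(1) Let $x$ be the sum of the roots in $\Sigma$. The cones spanned by compatible subsets of $\Phi_J$ cover $V^+\cap V_J$, and hence so do those of full dimension $n-1$. Choose such a full cone $D$ containing $\bar x$. It suffices to show that $\bar\alpha\in D$ for all $\alpha\in\Sigma$.

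Suppose $\bar\alpha\notin D$, and let $z$ be the last point on the segment from $x$ to $\alpha$ with $\bar z\in D$. Then $\bar z$ lies on a facet $D'$ of $D$ whose span does not contain $\bar\alpha$. By Lemma~\ref{lem:wall}, that span is $\beta^\perp\cap V_J$ for some $\beta\in\Phi_J$. Since $z\in D'+\mathbb R_{\geq0}\alpha_s$, Lemma~\ref{lem:perp} places the roots of the expansion of $z$ in $\beta^\perp$. As $z\neq\alpha$, these roots are all of $\Sigma$. Thus $\alpha\in\beta^\perp$, and so $\bar\alpha\in\beta^\perp$, a contradiction.

(2) The root $\alpha_s$ is simple in $\Psi=\Phi\cap\beta^\perp$. By Lemma~\ref{lem:perp}, any other simple root $\delta$ of $\Psi$ has $[\delta:\alpha_s]=E(\delta,\alpha_s)\leq0$, so $\bar\delta=\delta$. Hence $\bar\alpha$ is a nonnegative combination of $\Psi^+$, and Lemma~\ref{lem:perp} applies.
\end{proof}

\subsection{The Main Theorem}

By rotation, we need only consider the face of a vertex $-\alpha_s$, with $s\in S$ arbitrary. Call $\alpha^k$ a \defn{crossing root} if $[\alpha:\alpha_s]\neq0$. A cluster is \defn{tame} if it has at most one crossing root, or if all its crossing roots have color $1$, or if they all have color $m$. For $m=1$, every cluster is tame.

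\begin{theorem}\label{thm:main}
Let $W$ be any finite Coxeter group and $m\geq1$. Suppose a path of tame clusters of $\Asso(W,c)$ has both ends in the face of $-\alpha_s$ and leaves that face. Then its ends are joined inside the face by a path that is at least two steps shorter.
\end{theorem}

\begin{proof}
We first define a map $\phi_1$ on the simplices whose crossing roots all have color $1$. For $t\neq s$, the maps $\rho_t^{\pm1}$ fix $-\alpha_s$ and preserve the colors of crossing roots. We may therefore assume that $s$ is final. Obtain $\phi_1(F)$ from $F\cup\{-\alpha_s\}$ by replacing each $\alpha^1$ by the roots in the expansion of $\bar\alpha$, taken in color $1$.

The new vertices are compatible with each other by Proposition~\ref{prop:proj}(1). They are compatible with the vertices of higher color by Proposition~\ref{prop:proj}(2), since those are not crossing. They are compatible with $-\alpha_s$ and with each $-\alpha_t\in F$, since the vectors $\bar\alpha$ involve neither $\alpha_s$ nor $\alpha_t$. So $\phi_1(F)$ is a simplex. It contains every vertex of $F$ that is not crossing, and $\phi_1$ preserves inclusions.

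By Lemma~\ref{lem:exp}, the span of $F$ has dimension $|F|$. Its image under $x\mapsto\bar x$ has dimension at least $|F|-1$, and lies in the span of $\phi_1(F)\setminus\{-\alpha_s\}$. Hence $|\phi_1(F)|\geq|F|$. Applying this to clusters and to intersections of adjacent clusters, we see that $\phi_1$ sends clusters to clusters, and adjacent ones to adjacent or equal ones. Color reversal gives a map $\phi_m$ with the same properties for color $m$; if $m=1$, we use only $\phi_1$.

If a cluster $F$ has no crossing root, then $-\alpha_s\in F$, and we set $\phi(F)=F$. If it has exactly one, let $\phi(F)$ replace that root by $-\alpha_s$. The maps $\phi_1$ and $\phi_m$ agree with these rules wherever they apply, and we use them to define $\phi$ on the remaining tame clusters. Conditions (1) and (3) of Lemma~\ref{lem:norm} are then clear.

For (2), let $F,F'$ be adjacent and tame. If each has at most one crossing root, then $\phi(F)$ and $\phi(F')$ both contain $F\cap F'$, with its crossing root (if any) replaced by $-\alpha_s$. Otherwise one of them has at least two crossing roots, all of one color $k\in\{1,m\}$. The other contains one of these and is tame, so all its crossing roots have color $k$ too. Then $\phi=\phi_k$ on both clusters. The theorem follows from Lemma~\ref{lem:norm}.
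\end{proof}

\section{Combinatorial Models}\label{sec:models}

We now show that the restriction on colors in Theorem~\ref{thm:main} cannot be relaxed. Throughout this section $m\geq2$, and congruences are modulo $m$.

\subsection{Dissections}

Put $M=nm+1$, and label the vertices of a convex polygon in order by $0,1,\ldots,M,h_1,\ldots,h_m$, where $h_i=M+i$. By a \defn{diagonal} we always mean a diagonal $(x,y)$ with $x<y$ and $y-x\equiv1$. A vertex $z$ is \defn{under} it if $x<z<y$.

By~\cite[Section 5.1]{FR} (see also~\cite{Tz}), the Fuss associahedron of type $A_n$ is the complex of noncrossing sets of diagonals. Its clusters are the dissections into $(m+2)$-gons. We may take $-\alpha_{s_1}$ to be $d=(0,M)$, where $s_1$ is an end node of the Coxeter diagram. The $m$ colored copies of a root are consecutive rotations of one diagonal. So, for the appropriate direction of labeling, the crossing roots of color $i$ are the diagonals ending at $h_i$. The face of $d$ consists of the dissections of the polygon $P$ on $0,\ldots,M$.

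\begin{theorem}\label{thm:counter}
Let $I=\{1,m\}$, or let $I=\{i\}$ with $1<i<m$. Let $j\geq2$ and $n=7j(2j+1)$. There are two clusters of type $A_n$ in the face of $d$ such that
\begin{enumerate}
\item some path between them leaves the face, uses only crossing roots with colors in $I$, and has length at most $n+4j+3$; and
\item every path between them inside the face has length at least $n+5j-4$.
\end{enumerate}
\end{theorem}

The two clusters will force any short path to sweep across $P$ from left to right. The sweep needs temporary diagonals, and it is cheapest when these can be attached to vertices that stay available throughout. The $h_i$ are such vertices, and $P$ contains no adequate substitute for them.

\subsection{Two Dissections}

Put $r=2j+1$ and $b=7j$, so that $n=rb$. Define $m=\kappa_0\geq\kappa_1\geq\cdots\geq\kappa_r=1$ by
\begin{itemize}
\item[(a)] $\kappa_1=\cdots=\kappa_j=m$ and $\kappa_{j+1}=\cdots=\kappa_{2j}=1$, if $I=\{1,m\}$;
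\item[(b)] $\kappa_1=\cdots=\kappa_{2j}=i$, if $I=\{i\}$.
\end{itemize}
For $1\leq k\leq r$, let $g_k=m+\kappa_k-\kappa_{k-1}$. Then $2\leq g_k\leq m$, except that $g_{j+1}=1$ in case (a). Define overlapping intervals $[p_k,q_k]$ by
\[
p_1=0,\qquad q_k=p_k+g_k+bm,\qquad p_{k+1}=q_k-m .
\]
Then $p_k\equiv\kappa_{k-1}$, $q_k\equiv\kappa_k$, and $q_r=M$. Set
\[
e_{k,t}=(p_k+g_k-1+tm,\ q_k),\qquad f_{k,t}=(p_k,\ p_k+1+tm).
\]
Let $F_k=\{e_{k,t}:1\leq t<b\}$ and $F'_k=\{f_{k,t}:1\leq t<b\}$, except that we also put $e_{1,0}$ in $F_1$ and $f_{r,b}$ in $F'_r$. The fan $F_k$ lies in $[q_{k-1},q_k]$ for $k>1$, and $F'_k$ lies in $[p_k,p_{k+1}]$ for $k<r$.

List the vertices of $P$ that are under no diagonal of $F_1\cup\cdots\cup F_r$ as
\[
0=z_0<z_1<\cdots<z_{(r-1)m+1}=M .
\]
This list takes $g_1$ steps from $0$ to $q_1$, and $g_k$ steps from $q_{k-1}$ to $q_k$. Thus $z_1=1$, $z_t\equiv t$, and $q_k=z_{(k-1)m+\kappa_k}$. Let
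\[
F_0=\{\gamma_1,\ldots,\gamma_{r-2}\},\qquad\gamma_t=(1,z_{tm+2}),
\]
be the fan at the vertex $1$ of the polygon on the $z_t$. Likewise, let $F'_{r+1}$ be the fan at $M-1$ of the polygon formed by the vertices of $P$ under no diagonal of $F'_1\cup\cdots\cup F'_r$. The sets
\[
F=F_0\cup F_1\cup\cdots\cup F_r,\qquad F'=F'_1\cup\cdots\cup F'_r\cup F'_{r+1}
\]
are noncrossing and have $n-1$ elements each. Our clusters are $F\cup\{d\}$ and $F'\cup\{d\}$.

The reflection $x\mapsto M-x$, $h_i\mapsto h_{m+1-i}$ turns this construction into the one for the reversed set of colors. It exchanges the roles of $F_k$ and $F'_{r+1-k}$. Arguments \defn{by symmetry} refer to this reflection, together with reversal of paths.

\begin{lemma}\label{lem:cross}
\leavevmode
\begin{enumerate}
\item For $0\leq k\leq r$, every diagonal of $F_k$ crosses every diagonal of $F'_{k+1}$. In particular, $F\cap F'=\emptyset$.
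\item If $g_k\geq2$, then $e_{k,t}$ crosses $f_{k,t'}$ iff $t<t'$. If $g_k=1$, the condition is $t\leq t'$.
\item For $1\leq k\leq r$, a diagonal of $F$ that crosses one of $F'_k$ lies in $F_0\cup F_{k-1}\cup F_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<k<r$, diagonals $(x,q_k)\in F_k$ and $(p_{k+1},y)\in F'_{k+1}$ satisfy $x<p_{k+1}<q_k<y$. Diagonals $(1,z)\in F_0$ and $(0,y)\in F'_1$ satisfy $1<y<q_1<z$. The case $k=r$ follows by symmetry, proving (1). In (2), the diagonals cross iff $g_k-1+tm<1+t'm$. For (3), the other fans have no endpoint strictly between $p_k$ and $q_k$.
\end{proof}

\subsection{Leaving the Face}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(1)]
Any $n$ noncrossing diagonals form a cluster. So we need only check that each inserted diagonal crosses none of those that remain. For $1\leq k<r$, let
\[
\eta_k=(q_k,h_{\kappa_k}),\qquad \eta'_k=(p_{k+1},h_{\kappa_k}).
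\]
These diagonals have colors in $I$. They are pairwise noncrossing, because $p_2<q_1<p_3<q_2<\cdots$ and the $\kappa_k$ weakly decrease. The path has three stages.

\emph{First stage.} We replace $F_0\cup\{d\}$ by $\{\eta_1,\ldots,\eta_{r-1}\}$. In $F\cup\{d\}$, the diagonal $\eta_k$ crosses only $d$ and certain $\gamma_t$: those with $t\geq k$ if $\kappa_k\geq2$, and those with $t\geq k-1$ if $\kappa_k=1$. In case (b), flip
\[
d\to\eta_{r-1},\quad\gamma_{r-2}\to\eta_{r-2},\ \ldots,\ \gamma_1\to\eta_1 .
\]
In case (a), we also use $\xi=(1,h_1)$. It has color $1$, and crosses neither a diagonal of $F$ nor an $\eta_k$ with $k>j$. Flip
\[
d\to\xi,\quad \gamma_{r-2}\to\eta_{r-1},\ \ldots,\ \gamma_j\to\eta_{j+1},\quad \xi\to\eta_j,\quad \gamma_{j-1}\to\eta_{j-1},\ \ldots,\ \gamma_1\to\eta_1 .
\]
This stage takes at most $r$ flips.

\emph{Second stage.} For $k=1,\ldots,r$ in turn, we replace the $b$ diagonals
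\[
\eta_{k-1},e_{k,1},\ldots,e_{k,b-1}\qquad\text{by}\qquad f_{k,1},\ldots,f_{k,b-1},\eta'_k ,
\]
reading $e_{1,0}$ for $\eta_0$ and $f_{r,b}$ for $\eta'_r$. When this step begins, the first list contains all diagonals present that have an endpoint strictly between $p_k$ and $q_k$. If $k<r$, it also contains all diagonals of $P$ present that have $p_{k+1}$ under them. So if $g_k\geq2$, Lemma~\ref{lem:cross}(2) lets us flip the first list to the second, term by term. If $g_k=1$, then $\zeta=(p_k,q_k)$ is a diagonal. In that case we flip $\eta_{k-1}\to\zeta$, then $e_{k,t}\to f_{k,t}$ for $t=1,\ldots,b-1$, and then $\zeta\to\eta'_k$. This stage takes at most $rb+1$ flips.

\emph{Third stage.} By symmetry with the first stage, at most $r$ flips replace $\{\eta'_1,\ldots,\eta'_{r-1}\}$ by $F'_{r+1}\cup\{d\}$.

The total is at most $rb+2r+1=n+4j+3$.
\end{proof}

\subsection{Staying in the Face}

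\begin{proof}[Proof of Theorem~\ref{thm:counter}(2)]
Let $F=T_0,T_1,\ldots,T_L=F'$ be a path of dissections of $P$. A \defn{life} is a diagonal together with a maximal interval of times at which it is present. It is \defn{initial} if it contains time $0$, \defn{final} if it contains time $L$, and \defn{transient} otherwise. No life is both initial and final, since $F\cap F'=\emptyset$. Each flip ends one life and begins another, so $L=n-1+X$, where $X$ is the number of transient lives. Suppose, for a contradiction, that $X\leq5j-4$.

\smallskip
\emph{Step 1: the path sweeps from left to right.} Fix $1\leq k\leq r$. At least $b-1=7j-1$ flips begin the final life of a diagonal of $F'_k$. Of these,
\begin{itemize}
\item at most $X$ end a transient life;
\item at most $r-2$ remove a diagonal of $F_0$ and end its initial life; and
\item if $k>1$, at most one removes a diagonal of $F_{k-1}$, by Lemma~\ref{lem:cross}(1).
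\end{itemize}
This accounts for at most $7j-4$ flips. The two diagonals exchanged by a flip cross. So by Lemma~\ref{lem:cross}(3), some flip $T_{\tau_k-1}\to T_{\tau_k}$ ends the initial life of some $e_k\in F_k$ and begins the final life of some $f_k\in F'_k$.

Thus $e_k\in T_t$ for all $t<\tau_k$, and $f_k\in T_t$ for all $t\geq\tau_k$. As $e_k$ crosses $f_{k+1}$, we get $\tau_1<\cdots<\tau_r$. Hence $T^-=T_{\tau_1-1}$ contains every $e_k$, and $T^+=T_{\tau_r}$ contains every $f_k$. Moreover, since $e_k$ crosses $f_k$,
\begin{equation}\label{eq:cover}
\text{every vertex strictly between $p_k$ and $q_k$ is under $e_k$ or under $f_k$.}
\end{equation}

\smallskip
\emph{Step 2: transient lives before and after the sweep.} Let $P^-$ be the polygon formed by the vertices of $P$ under no $e_k$. Both $F$ and $T^-$ restrict to dissections of $P^-$, and these have equally many diagonals.

By Lemma~\ref{lem:cross}(1), we have $T^-\cap F'\subseteq F'_1$. Also $T^-\cap F_0=\emptyset$, since $e_1$ is the only diagonal of $T^-$ that crosses $f_1$. If $f_{1,t}\in T^-$, then Lemma~\ref{lem:cross}(2) gives $e_1=e_{1,t'}$ with $t'\geq t$, and shows that $e_{1,t-1}$ is a diagonal of $P^-$ missing from $T^-$. So at least $r-2+|T^-\cap F'|$ diagonals of $P^-$ lie in $F\setminus T^-$, and equally many lie in $T^-\setminus F$. It follows that $T^-$ contains at least $r-2$ diagonals of $P^-$ outside $F\cup F'$.

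By symmetry, $T^+$ contains at least $r-2$ diagonals outside $F\cup F'$ whose endpoints are under no $f_k$. By~\eqref{eq:cover}, only $0$ and $M$ are under no $e_k$ and no $f_k$, so the two collections are disjoint. This gives $2(r-2)=4j-2$ transient lives, each containing time $\tau_1-1$ or time $\tau_r$.

\smallskip
\emph{Step 3: transient lives during the sweep.} Let $1<k<r$ with $\kappa_{k-1}=\kappa_k$. The flip $e_k\to f_k$ takes place in a $(2m+2)$-gon $v_0<\cdots<v_{2m+1}$, with $v_{t+1}-v_t\equiv1$. Write $p_k=v_a$ and $q_k=v_{a'}$. Then $f_k=(v_a,v_{a+m+1})$, so $m+2\leq a'-a\leq2m+1$. Also $a'-a\equiv q_k-p_k\equiv0$. Since $m\geq2$, this forces $a'-a=2m$. So the side $\sigma_k=(v_0,v_{2m+1})$ has one of the forms
\[
(y_k,q_k)\ \text{ with }y_k<p_k,\qquad\text{or}\qquad(p_k,y_k)\ \text{ with }y_k>q_k .
\]
It is not a side of $P$, so $\sigma_k\in T_{\tau_k}$. Its endpoints differ by $1$ modulo $m$, whence
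\begin{equation}\label{eq:ends}
y_k=0\ \Rightarrow\ \kappa_k=1,\qquad\qquad y_k=M\ \Rightarrow\ \kappa_k=m .
\end{equation}
Exactly one endpoint of $\sigma_k$ is congruent to $\kappa_k$, namely $p_k$ or $q_k$. So distinct indices $k$ with the same $\kappa_k$ give distinct diagonals $\sigma_k$.

We claim that $\sigma_k\notin T^-$ unless $y_k=0$. If $y_k>q_k$, then $\sigma_k$ crosses $e_{k-1}$. If $0<y_k<p_k$, then by~\eqref{eq:cover} the vertex $y_k$ is under $e_l$ or $f_l$ for some $l<k$, and $\sigma_k$ crosses that diagonal. It cannot cross $f_l\in T_{\tau_k}$, so it crosses $e_l$. This proves the claim. By symmetry, $\sigma_k\notin T^+$ unless $y_k=M$.

Call $k$ \defn{good} if the life of $\sigma_k$ at time $\tau_k$ lies strictly between the times $\tau_1-1$ and $\tau_r$. Such a life is transient, and was not counted in Step 2. We have shown that $k$ is good whenever $y_k\notin\{0,M\}$. We now find $j-1$ good indices with the same $\kappa_k$.

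In case (b), all of $2,\ldots,2j$ are good by~\eqref{eq:ends}. In case (a), if $y_l\neq0$ for all $j+2\leq l\leq2j$, then these $j-1$ indices are good by~\eqref{eq:ends}. Otherwise $\sigma_l=(0,q_l)$ for one such $l$, and then every $k$ with $2\leq k\leq j$ is good. Indeed, $y_k\neq0$ by~\eqref{eq:ends}; and if $y_k=M$, then $\sigma_k=(p_k,M)$ crosses $\sigma_l$, so its life ends before time $\tau_l$.

Therefore $X\geq(4j-2)+(j-1)=5j-3$, a contradiction. We conclude that $L=n-1+X\geq n+5j-4$.
\end{proof}

\subsection{Consequences}

Call $I\subseteq\{1,\ldots,m\}$ \defn{safe} if the following holds for all $W$, $c$, and $s$: a path that has both ends in the face of $-\alpha_s$, leaves that face, and uses only crossing roots with colors in $I$ is longer than some path inside the face with the same ends.

\begin{corollary}\label{cor:safe}
A set of colors is safe if and only if it is contained in $\{1\}$ or in $\{m\}$.
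\end{corollary}

\begin{proof}
These sets are safe by Theorem~\ref{thm:main}. Any other set contains one of the sets in Theorem~\ref{thm:counter}, which for $j\geq8$ gives a strict shortcut.
\end{proof}

\begin{corollary}\label{cor:fail}
Let $m\geq2$. The Fuss associahedra of types $A_N$ for $N\geq735$, and of types $B_N$ and $D_N$ for $N\geq736$, are not in-your-face. In type $A_N$, there are two clusters whose distance inside their smallest common face exceeds their distance by at least $\lfloor(N+1)/953\rfloor$.
\end{corollary}

\begin{proof}
For $j=7$ we have $n=735$, and the path in Theorem~\ref{thm:counter}(1) is no longer than any path inside the face. So some geodesic leaves the face. The in-your-face property passes to links, and hence to standard parabolic subgroups. This proves the first statement.

For $j=8$ we have $n=952$, and leaving the face saves at least one flip. The group $A_N$ has a standard parabolic subgroup $(A_{952})^K$ with $K=\lfloor(N+1)/953\rfloor$. Use our two clusters in each factor, and complete both with the remaining negative simple roots. Their smallest common face is a product of $K$ copies of the face of $d$, so distances in it add. Leaving it in each factor in turn saves at least $K$ flips.
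\end{proof}

Linear growth is the most possible. A dissection can be turned into a fan with at most one flip per diagonal, so every face in type $A_N$ has diameter at most $2N$.

\section{Final Remarks}

It was suggested in~\cite{W} that a parabolic projection in the positive Artin monoid should serve as a normalization map. By Lemma~\ref{lem:norm}, once $j\geq7$ the face in Theorem~\ref{thm:counter} has no normalization map defined on the whole flip graph. For $m=2$, flips of quadrangulations correspond to edge slides in noncrossing trees. Shortest slide sequences were known to move common edges of the trees~\cite{A}. That is a different statement, since those edges are not vertices of the complex and do not define faces.

We have not optimized the ranks in Corollary~\ref{cor:fail}, and we do not know whether the exceptional types are in-your-face for $m\geq2$. Our results concern the full flip graph, which is independent of $c$. For $m\geq2$, the Hasse diagram of an $m$-Cambrian lattice~\cite{STW} is a proper subgraph of it, and we leave open the corresponding question for that subgraph.

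\begin{thebibliography}{BKUV}

\bibitem[A+]{A} O.~Aichholzer et al., \emph{Reconfiguration of non-crossing spanning trees}, J. Comput. Geom. \textbf{15} (2024).

\bibitem[BKUV]{BKUV} H.~B.~Bjerkevik, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber, \emph{Flipping non-crossing spanning trees}, Proc. SODA 2025.

\bibitem[BZ]{BZ} T.~Br\"ustle and J.~Zhang, \emph{Non-leaving-face property for marked surfaces}, arXiv:1801.09501.

\bibitem[CGY]{CGY} P.~Cao, Y.~Gyoda, and T.~Yurikusa, \emph{Bongartz completion via $c$-vectors}, arXiv:2106.11668.

\bibitem[CP]{CP} C.~Ceballos and V.~Pilaud, \emph{The diameter of type $D$ associahedra and the non-leaving-face property}, European J. Combin. \textbf{51} (2016).

\bibitem[D]{D} J.~Dorfer, \emph{Flip distance between triangulations of convex polygons is NP-complete}, arXiv:2602.22874.

\bibitem[FGL]{FGL} C.~Fu, S.~Geng, and P.~Liu, \emph{Exchange graphs of cluster algebras have the non-leaving-face property}, Bull. Lond. Math. Soc. \textbf{55} (2023).

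\bibitem[FR]{FR} S.~Fomin and N.~Reading, \emph{Generalized cluster complexes and Coxeter combinatorics}, Int. Math. Res. Not. (2005), arXiv:math/0505085.

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{$Y$-systems and generalized associahedra}, Ann. of Math. \textbf{158} (2003).

\bibitem[IT]{IT} C.~Ingalls and H.~Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. \textbf{145} (2009).

\bibitem[MRZ]{MRZ} B.~Marsh, M.~Reineke, and A.~Zelevinsky, \emph{Generalized associahedra via quiver representations}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem[PW]{PW} L.~Pournin and Z.~Wang, \emph{Strong convexity in flip-graphs}, arXiv:2106.08012.

\bibitem[RS]{RS} N.~Reading and D.~Speyer, \emph{Sortable elements in infinite Coxeter groups}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[STT]{STT} D.~Sleator, R.~Tarjan, and W.~Thurston, \emph{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. \textbf{1} (1988).

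\bibitem[STW]{STW} C.~Stump, H.~Thomas, and N.~Williams, \emph{Cataland: Why the Fuss?}, arXiv:1503.00710.

\bibitem[T]{T} H.~Thomas, \emph{Defining an $m$-cluster category}, arXiv:math/0607173.

\bibitem[Tz]{Tz} E.~Tzanaki, \emph{Polygon dissections and some generalizations of cluster complexes}, J. Combin. Theory Ser. A \textbf{113} (2006).

\bibitem[W]{W} N.~Williams, \emph{$W$-associahedra are in-your-face}, arXiv:1502.01405.

\bibitem[Z]{Z} B.~Zhu, \emph{Generalized cluster complexes via quiver representations}, arXiv:math/0607155.

\end{thebibliography}
\end{document}
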